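# Unique Turnout in Costly Voting: An Exact Condition on the Cost Distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Ledyard's pivotal-voter model, citizens privately learn their preferred candidate and their cost of voting. They turn out when the chance of deciding the election justifies that cost. A type-symmetric equilibrium has been known to exist since 1984, but uniqueness has been established only in special cases. This paper determines the cost distributions for which uniqueness holds in every electorate. The difficulty is that turnout is coupled both within and across the two camps, and votes on the trailing side can reinforce one another. We alternate forward and backward analysis to reduce equilibrium to one equation, and we sign its slope through a Turán-type inequality for trinomial probabilities. If both camps have cost distribution $G$ and $G^{-1/2}$ is convex, the type-symmetric equilibrium is unique for every population size, preference split and stake. This covers all continuous log-concave distribution functions. The condition is also necessary among smooth distributions: if convexity fails, or if the camps' distributions differ at any positive cost, some electorate has several equilibria. The same characterization holds for Poisson electorates.

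## I. Introduction

Elections are decided by the citizens who choose to take part. The standard strategic account of that choice is the pivotal-voter model with private costs, due to Ledyard [2] and Palfrey and Rosenthal [3]. It has been used to compare voluntary with compulsory voting [4], to study polls [5], [6], and to compare electoral rules [8], [9]. It has also been taken to data [10].

These uses need a definite prediction of turnout. Existence of equilibrium follows from a fixed-point theorem, but uniqueness does not. Börgers [4] proved it for two identical camps, and Taylor and Yildirim [7] obtained a partial result for unequal camps. To our knowledge, uniqueness for arbitrary finite electorates has remained open even when all costs are drawn from one uniform distribution. This leads to two questions.

**Question 1.** *Which cost distributions guarantee a unique type-symmetric equilibrium, whatever the electorate?*

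**Question 2.** *How do multiple equilibria arise outside that class?*

The first obstacle is that incentives are not monotone. An extra vote for the trailing candidate tightens the race, which encourages further votes on that side. It also mobilizes the leading side, which works in the opposite direction. The second obstacle is parity. When few citizens abstain, even and odd margins have very different probabilities, so the distribution of the margin is not log-concave.

Our approach comes from Lin, Duan and Huang [1], who study social-network users hiding from a price-discriminating seller. There, the users' participation threshold and the seller's price each depend on the other. They derive the threshold structure by forward reasoning, solve the seller's response backward from that structure, and reduce consistency to a scalar equation. They control this equation by shifting the index of a binomial sum. We follow that plan with the majority camp in the seller's role. Their concavity argument is not available here, so we instead sign the slope at each root.

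Our contributions are as follows.

- *Uniqueness in every electorate:* If the common cost distribution $G$ has $G^{-1/2}$ convex, there is exactly one type-symmetric equilibrium (Theorem 1). We place no restriction on population size, turnout or the closeness of the race.
- *An exact boundary:* For smooth distributions, this condition is necessary for such a guarantee (Theorem 2). In particular, log-concavity alone does not suffice when the camps have different distributions.
- *A trinomial inequality:* We prove a bound that controls the parity effect for every population size (Lemma 4).
- *Extensions:* We give conditions that exclude asymmetric equilibria, and we carry the characterization over to Poisson electorates.

Section II discusses earlier work and Section III sets up the model. Section IV reduces equilibrium to one equation, Section V proves uniqueness, and Section VI proves necessity. Section VII gives the extensions and Section VIII concludes. All proofs are in the appendices.

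## II. Related Work

Ledyard [2] established existence in the model with independently drawn preferences and costs. In the symmetric case of Börgers [4], equilibrium is described by a single monotone equation. Goeree and Großer [5] and Taylor and Yildirim [6] allow unequal camps with one commonly known cost, and obtain uniqueness among totally mixed equilibria. For Poisson electorates [11], Herrera, Morelli and Palfrey [8] obtain uniqueness results under a concave cost distribution, which is a special case of our condition. Multiplicity has been found in variants with partisan voters [12] or heuristic pivot probabilities [13].

The closest work is Taylor and Yildirim [7], who study the model below with group-specific costs. They prove the underdog effect, which we rederive as Lemma 3, and examine uniqueness. Their sufficient condition concerns equilibria in which the race is close enough for free riding to dominate coordination. Our condition is on the primitives, and the main work lies in the opposite regime, where coordination dominates.

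On the technical side, shape properties of binomial sums drive both [1] and the analysis of complete-information voting by Nöldeke and Peña [14]. Our condition is $(-1/2)$-concavity in the sense of Caplin and Nalebuff [15]. Lemma 4 is a finite-population relative of the Turán inequalities for Bessel functions [16]. The proof of Proposition 3 combines the two-player comparison of [1] with the use of concavity by Tan and Yilankaya [17].

## III. System Model

### A. Citizens and Payoffs

There are $n\ge2$ citizens and two candidates, $A$ and $B$. Independently of the others, each citizen supports $i\in\{A,B\}$ with probability $\lambda_i>0$, where $\lambda_A+\lambda_B\le1$. The remaining citizens never vote.

A supporter of $i$ draws a voting cost from a continuous distribution function $G_i$ on $\mathbb R$. He gains $V>0$ if $i$ wins. Preferences and costs are private. Citizens decide simultaneously whether to vote, the candidate with more votes wins, and a fair coin breaks ties. Unequal stakes can be absorbed into $G_i$ by rescaling costs.

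We call $(n,\lambda_A,\lambda_B,V)$ an *electorate*, and write $\kappa=V/2$, $N=n-1$ and $m=n-2$.

### B. Equilibrium

A strategy profile is *type-symmetric* if all citizens use the same strategy. Suppose each other citizen votes for $A$ with probability $a$, votes for $B$ with probability $b$, and abstains with probability $z=1-a-b$. Then $A$ leads among them by $k$ votes with probability
$$P_k=[t^k]\,(z+at+b/t)^{N}.$$
A vote gains $\kappa$ when it creates or breaks a tie. A supporter of $i$ therefore votes exactly when his cost is below the cutoff $C_i$, where
$$C_A(a,b)=\kappa(P_0+P_{-1}),\qquad C_B(a,b)=\kappa(P_0+P_1).$$
Up to the behavior of indifferent types, which have probability zero, a type-symmetric Bayesian Nash equilibrium is a solution of
$$a=\lambda_AG_A(c_A),\quad b=\lambda_BG_B(c_B),\quad c_i=C_i(a,b). \tag{1}$$
Unless stated otherwise, "equilibrium" means a solution of (1). One exists by Brouwer's theorem.

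On $[0,\lambda_A]\times[0,\lambda_B]$, both cutoffs lie in $(0,\kappa]$. Indeed, if $z>0$ then everyone may abstain, and if $z=0$ then $a,b>0$. Hence only the values of $G_i$ on $(0,\infty)$ matter.

### C. The Condition on Costs

**Assumption 1.** *$G_A=G_B=G$ on $(0,\infty)$, and $\psi=G^{-1/2}$ is convex on $\mathcal C=\{c>0:G(c)>0\}$.*

Every log-concave $G$ has this convexity property, since $\psi=\exp(-\frac12\ln G)$. Examples include the uniform, normal, exponential, lognormal, gamma, Weibull and Pareto distributions [18].

We call a distribution *smooth* if its support is an interval and it has a continuous positive density $g$ in the interior. When $\psi$ is convex, we call $\gamma\ge0$ a *growth rate* of $G$ at $c\in\mathcal C$ if $-\gamma\psi(c)/2$ is a subgradient of $\psi$ at $c$. Where $G$ is differentiable, $\gamma=g/G$.

**Lemma 1.** *(i) Let $\psi$ be convex. Let $c_B<c_A$ lie in $\mathcal C$, with growth rates $\gamma_B,\gamma_A$, and put $\delta=(c_A-c_B)/2$. Then*
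$$\psi(c_B)\ge(1+\delta\gamma_A)\psi(c_A),\qquad \gamma_A-\gamma_B\le\delta\gamma_A\gamma_B. \tag{2}$$
*(ii) For smooth $G$, $\psi$ is convex if and only if $\varphi(c)=c+2G(c)/g(c)$ is nondecreasing on the positive part of the interior of the support.*

Thus Assumption 1 limits how much more responsive the side with the higher cutoff can be.

## IV. Alternating Forward and Backward Analysis

We first find the structure that every equilibrium must have. We then solve the majority's response under that structure.

### A. Forward Analysis of the Cutoffs

For $a,b>0$, define
$$s=\sqrt{ab},\quad r=\sqrt{b/a},\quad \rho=r-1/r,\quad L=\kappa Ns,\quad q_k=[t^k]\,(z+st+s/t)^m.$$
For all $a,b\ge0$ with $z\ge0$, define
$$D=\sum_{0\le j\le m/2}w_j\ \ge 0,\qquad w_j=\frac{m!}{(m-2j)!\,j!\,(j+1)!}\,z^{m-2j}(ab)^j.$$

**Lemma 2.** *We have $C_A-C_B=\kappa N(b-a)D$. For $a,b>0$, we have $D=q_0-q_2$ and*
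$$\begin{pmatrix}a\,\partial_aC_A&b\,\partial_bC_A\\ a\,\partial_aC_B&b\,\partial_bC_B\end{pmatrix}=\begin{pmatrix}X&-rZ\\ Z/r&-Y\end{pmatrix},$$
*where $X=L(\rho q_2-D/r)$, $Y=L(\rho q_2+rD)$ and $Z=L\rho q_1$. Moreover,*
$$\delta:=\frac{C_A-C_B}{2}=\frac{L\rho D}{2},\qquad Z^2-XY=L^2\left[\rho^2(q_1^2-q_0q_2)+D^2\right]. \tag{3}$$

If $a\le b$, then $Y\ge0$, so votes on the leading side are substitutes. The sign of $X$ is ambiguous, and $X>0$ means that votes on the trailing side are complements.

In the rest of this section we impose Assumption 1 and label the camps so that $\lambda_A\le\lambda_B$. If $G(\kappa)=0$, nobody votes and the equilibrium is unique. We therefore also assume $G(\kappa)>0$.

**Lemma 3.** *Every equilibrium has $0<a\le b$ and $c_B\le c_A$, with both cutoffs in $\mathcal C$.*

The minority thus votes at a weakly higher rate but casts weakly fewer votes in expectation.

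### B. Backward Analysis of the Majority's Response

Lemma 3 confines the analysis to the region where the majority's problem is monotone.

**Proposition 1.** *There is $\bar a\in[0,\lambda_A]$ with the following property. For $a\in[0,\lambda_A]$, the equation $b=\lambda_BG(C_B(a,b))$ has a solution in $[a,\lambda_B]$ if and only if $a\le\bar a$. This solution $\beta(a)$ is unique and continuous in $a$.*

It remains to require that the minority's turnout agree with the response it provokes. Equilibria correspond exactly to the zeros of
$$\Gamma(a)=\lambda_AG\big(C_A(a,\beta(a))\big)-a,\qquad a\in[0,\bar a]. \tag{4}$$

## V. Analysis of Equilibrium

At an equilibrium with growth rates $\gamma_A,\gamma_B$, the slope of $\Gamma$ is $-\Delta/(1+\gamma_BY)$, where
$$\Delta=(1-\gamma_AX)(1+\gamma_BY)+\gamma_A\gamma_BZ^2. \tag{5}$$
The first term is negative when the minority's votes reinforce one another strongly. The second term is the stabilizing feedback between the camps. By (3), comparing them involves $q_1^2-q_0q_2$, which parity can make negative. The next lemma bounds it.

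**Lemma 4.** *For all $m\ge0$ and $s,z>0$,*
$$q_1^2-q_0q_2+\left(\frac{sD}{z}\right)^2>\frac{q_2D}{2}. \tag{6}$$

The correction $(sD/z)^2$ matters when abstention is rare. Under Assumption 1, rare abstention also forces the minority to be unresponsive, and this supplies exactly that correction.

**Proposition 2.** *Under Assumption 1, $\Delta>0$ at every equilibrium with $0<a\le b$, for every choice of growth rates at $c_A$ and $c_B$.*

Hence $\Gamma$ can cross zero only from above, which answers Question 1.

**Theorem 1.** *Under Assumption 1, every electorate has exactly one type-symmetric equilibrium.*

The proof also shows that this equilibrium can be located by nested bisection. Since cutoffs never exceed $V/2$, the theorem covers some unequal camps as well.

**Corollary 1.** *Fix $V$. Suppose that on $(0,V/2]$, $G_B$ is a positive multiple of $G_A$ and $G_A^{-1/2}$ is convex where finite. Then the equilibrium is unique for all $n,\lambda_A,\lambda_B$.*

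For example, the corollary applies when costs are uniform on $[0,1]$ and the two camps have different stakes, each at most $2$.

## VI. Multiplicity Beyond the Condition

We now turn to Question 2, beginning with a small example. Let $n=4$, $V=2$, $\lambda_A=0.2$ and $\lambda_B=0.8$. Let the common distribution satisfy $G=3/4$ on $[0.2,0.43]$ and $G(0.435)=1$. Here
$$C_A=z^3+6abz+3bz^2+3ab^2,$$
and $C_B$ is obtained by exchanging $a$ and $b$. Both rows below solve (1).

| $a$ | $b$ | $c_A$ | $c_B$ |
|---|---|---|---|
| 0.15 | 0.6 | 0.425125 | 0.21925 |
| 0.20 | 0.6 | 0.44 | 0.248 |

High-cost minority supporters vote if they expect one another to vote, and the majority is too unresponsive to offset this. The same mechanism operates whenever Assumption 1 fails.

**Theorem 2.** *Let $G_A$ and $G_B$ be smooth and violate Assumption 1. For every sufficiently large $n$, there is a nonempty open set of pairs $(\lambda,V)$ for which the electorate $(n,\lambda,1-\lambda,V)$ has at least two type-symmetric equilibria.*

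The two theorems give the characterization.

**Corollary 2.** *Smooth distributions $G_A,G_B$ yield a unique type-symmetric equilibrium in every electorate if and only if they satisfy Assumption 1.*

The stake in Theorem 2 is chosen as a function of $n$. The theorem does not assert multiplicity at every fixed stake, and Corollary 1 shows that this would be false.

## VII. Extensions

### A. Asymmetric Strategies

So far, all citizens have used the same strategy. Under stronger hypotheses, this restriction can be dropped.

**Proposition 3.** *Suppose $G_A=G_B=G$ is concave on $[0,\infty)$ and $\max\{\lambda_A,\lambda_B\}\,G(V/2)\le1/2$. Then every Bayesian Nash equilibrium is type-symmetric. Hence the game has exactly one Bayesian Nash equilibrium.*

The inequality holds automatically for the equal camps of [4].

### B. Poisson Electorates

Suppose the number of citizens is Poisson with mean $\nu>0$. Each citizen then faces independent Poisson numbers of votes for the two candidates [11].

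**Proposition 4.** *Theorems 1 and 2 hold for Poisson electorates, with $\nu$ in place of $n$.*

## VIII. Conclusion

We have identified the smooth cost distributions that make turnout determinate in every electorate of Ledyard's model. The camps must share a distribution $G$ on positive costs, and $G^{-1/2}$ must be convex. The usual specifications with a common cost distribution therefore need no selection among type-symmetric equilibria.

Two questions are not addressed. One is the variant of [3] in which the exact size of each camp is publicly known. The other is an exact criterion for unequal distributions at a fixed stake.

## Appendix A: Proof for Lemma 1

(i) The supporting lines of $\psi$ at $c_A$ and $c_B$ give
$$\psi(c_B)\ge(1+\delta\gamma_A)\psi(c_A),\qquad \psi(c_A)\ge(1-\delta\gamma_B)\psi(c_B).$$
These imply $(1+\delta\gamma_A)(1-\delta\gamma_B)\le1$, which is trivial if $\delta\gamma_B\ge1$. Expanding gives the second inequality in (2).

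(ii) With $\gamma=g/G>0$, the second inequality in (2) is equivalent to $\varphi(c_B)\le\varphi(c_A)$. This proves one direction.

Conversely, let $\varphi$ be nondecreasing. We have $\psi'/\psi=-1/(\varphi(c)-c)$. The tangent to $\psi$ at $c_0$ is
$$\ell(c)=\psi(c_0)\,\frac{\varphi(c_0)-c}{\varphi(c_0)-c_0}.$$
For $c<\varphi(c_0)$,
$$\Big(\ln\frac{\psi}{\ell}\Big)'(c)=\frac1{\varphi(c_0)-c}-\frac1{\varphi(c)-c},$$
which has the sign of $\varphi(c)-\varphi(c_0)$. So $\psi\ge\ell$ there. For $c\ge\varphi(c_0)$ we have $\ell\le0<\psi$.

Thus $\psi$ lies above its tangents and is convex on the positive part of the interior of the support. It is also continuous, nonincreasing, and constant above the support. Hence it is convex on $\mathcal C$. ∎

## Appendix B: Proof for Lemma 2

Let $p_k=[t^k](z+at+b/t)^m$. Differentiating the generating function shifts the index:
$$\partial_aP_k=N(p_{k-1}-p_k),\qquad \partial_bP_k=N(p_{k+1}-p_k).$$
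Therefore
$$\partial_aC_A=\kappa N(p_{-2}-p_0),\quad \partial_bC_B=\kappa N(p_2-p_0),\quad \partial_aC_B=-\partial_bC_A=\kappa N(p_{-1}-p_1). \tag{7}$$

Let $a,b>0$. Replacing $t$ by $rt$ gives $p_k=r^{-k}q_k$, and clearly $q_{-k}=q_k$. The multinomial theorem gives
$$q_0=\sum_j(j+1)w_j,\qquad q_2=\sum_jjw_j,\qquad zq_1=s\sum_j(m-2j)w_j. \tag{8}$$
In particular, $D=q_0-q_2$. Substituting $a=s/r$ and $b=sr$ into (7) gives the stated matrix, with $X=L(rq_2-q_0/r)$ and $Y=L(rq_0-q_2/r)$. Then $XY=L^2(\rho^2q_0q_2-D^2)$, which gives the second identity in (3).

Finally, let $Q_k=[t^k](z+st+s/t)^N$, so that $P_k=r^{-k}Q_k$. Applying $t\,d/dt$ to this generating function and comparing coefficients of $t$ gives $Q_1=NsD$. Hence
$$C_A-C_B=\kappa\rho Q_1=L\rho D=\kappa N(b-a)D.$$
The equality of the first and last expressions extends to $ab=0$ by continuity. ∎

## Appendix C: Proofs for Lemma 3 and Proposition 1

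*Lemma 3.* If $a>b$, Lemma 2 gives $c_A\le c_B$. Then $a=\lambda_AG(c_A)\le\lambda_BG(c_B)=b$, a contradiction. So $a\le b$ and $c_B\le c_A$.

If $a=0$, then $G(c_A)=0$, so $G(c_B)=0$ and $b=0$. This gives $c_A=\kappa$, contradicting $G(\kappa)>0$. Hence $a,b>0$, and both cutoffs lie in $\mathcal C$. ∎

*Proposition 1.* Put $H(a,b)=\lambda_BG(C_B(a,b))-b$. For $b\ge a$ we have $\partial_bC_B\le0$. This follows from $Y\ge0$ if $a>0$, and from $p_2=0$ in (7) if $a=0$.

So $H(a,\cdot)$ is strictly decreasing on $[a,\lambda_B]$, and $H(a,\lambda_B)\le0$. A root in this interval exists exactly when $H(a,a)\ge0$, and it is then unique.

By (7), $\frac{d}{da}C_B(a,a)=-\kappa ND\le0$. Thus $H(a,a)$ is decreasing, with $H(0,0)\ge0$. The set of $a\in[0,\lambda_A]$ with $H(a,a)\ge0$ is therefore an interval $[0,\bar a]$. The function $\beta$ is bounded and has a closed graph, so it is continuous. ∎

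## Appendix D: Proof for Lemma 4

For $m\le1$, we have $q_2=0<D$, and (6) is immediate. Let $m\ge2$ and $y=z/s$.

Let $J$ be a random integer with $\Pr(J=j)=w_j/D$, and let $K=m-2J$. Write
$$R=\mathbb EJ,\qquad \mu=\mathbb EK=m-2R,\qquad v=\operatorname{Var}J.$$
This distribution depends only on $m$ and $y$. By (8), $q_0=(R+1)D$, $q_2=RD$ and $q_1=\mu D/y$. So (6) is equivalent to
$$\Phi(y):=1+\mu^2-y^2R\left(R+\tfrac32\right)>0.$$

The weights satisfy $y^2(j+1)(j+2)w_{j+1}=(m-2j)(m-2j-1)w_j$. Shifting the summation index gives, for every function $f$,
$$y^2\,\mathbb E[J(J+1)f(K)]=\mathbb E[K(K-1)f(K-2)]. \tag{9}$$

**Step 1: $\Phi>0$ whenever $\mu<1$.** In this case $m$ is even, since otherwise $K\ge1$. Put $E=\mathbb E[K(K-1)]$.

As functions of $J$, $J(J+1)$ increases and $K$ decreases, so their covariance is nonpositive. Using (9) with $f(x)=x$ and with $f=1$, we obtain
$$\mathbb E[K(K-1)(K-2)]\le\mu E.$$
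Since $K$ is even and nonnegative, $K(K-2)(K-4)\ge0$. This can be rewritten as
$$K(K-1)(K-2)\ge3K(K-1)-3K.$$
Combining the two bounds gives $E\le3\mu/(3-\mu)$.

By (9) and Jensen's inequality, $y^2R(R+1)\le E$. Also $R=(m-\mu)/2>1/2$, so $(R+\frac32)/(R+1)<4/3$. Hence
$$y^2R\left(R+\tfrac32\right)\le\frac{4\mu}{3-\mu}<1+\mu^2.$$
The last inequality holds because $(3-\mu)(1+\mu^2)-4\mu=(1-\mu)(3-2\mu+\mu^2)>0$.

**Step 2: The slope at a zero.** Let a dot denote differentiation in $\ln y$. The weight of $J=j$ is proportional to $y^{m-2j}$, so $\dot\mu=4v$ and $\dot R=-2v$. Thus
$$\dot\Phi=v\left[8\mu+y^2(4R+3)\right]-2y^2R\left(R+\tfrac32\right).$$
Identity (9) with $f=1$ reads $y^2(R^2+R+v)=\mu^2-\mu+4v$.

At a zero of $\Phi$, we have $2(1+\mu^2)=y^2R(2R+3)$, and this identity becomes $(4-y^2)v=1+\mu-y^2R/2$. Consequently,
$$\begin{aligned}(4-y^2)\dot\Phi&=\left(1+\mu-\tfrac12y^2R\right)\left[8\mu+y^2(4R+3)\right]-2(4-y^2)(1+\mu^2)\\&=8(\mu-1)+y^2(4R+3\mu+3)+\tfrac32y^4R.\end{aligned}$$
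By Step 1, $\mu\ge1$ at every zero. So $(4-y^2)\dot\Phi>0$ at every zero.

**Step 3: There is no zero.** Step 2 excludes a zero at $y=2$.

For small $y$, $\Phi>0$ because $R\le m/2$. If $\Phi$ had a zero in $(0,2)$, its smallest zero would have $\dot\Phi\le0$, contrary to Step 2.

As $y\to\infty$, we have $\mu\to m$, $R\to0$ and $y^2R\to m(m-1)/2$. Hence $\Phi\to1+m^2-\frac34m(m-1)>0$. If $\Phi$ had a zero in $(2,\infty)$, its largest zero would have $\dot\Phi\ge0$, again contrary to Step 2.

Therefore $\Phi>0$ on $(0,\infty)$. ∎

## Appendix E: Proof for Proposition 2

Since $r\ge1$, Lemma 2 gives $Y\ge0$, $Y\ge X$ and $X\le L\rho q_2$. If $\gamma_AX<1$, then $\Delta>0$ directly from (5).

Suppose $\gamma_AX\ge1$. Then $\gamma_A$, $\rho$ and $q_2$ are positive. By (8), $D>0$, so $\delta>0$ by (3).

The second inequality in (2) now implies $\gamma_B>0$. Writing $h_i=1/\gamma_i$, we have
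$$h_A\le X,\qquad h_B\le h_A+\delta. \tag{10}$$

Next we bound abstention. We have $b=\lambda_B/\psi(c_B)^2$, $\psi(c_A)\ge1$ and $b\ge s$. The first inequality in (2) therefore gives
$$z\ge\lambda_B-b=b\left(\psi(c_B)^2-1\right)\ge\frac{2s\delta}{h_A}.$$
Thus $z>0$ and
$$h_A\ge\frac{2s\delta}{z}=L\rho\,\frac{sD}{z}. \tag{11}$$

Using (10) and $Y\ge X$,
$$\begin{aligned}h_Ah_B\Delta&=(h_A-X)(h_B+Y)+Z^2\\&\ge(h_A-X)(h_A+\delta+Y)+Z^2\\&\ge h_A^2+(Z^2-XY)-X\delta.\end{aligned} \tag{12}$$
Now apply (3), (11) and $X\delta\le L^2\rho^2q_2D/2$. This gives
$$h_Ah_B\Delta\ge L^2D^2+L^2\rho^2\left[\left(\frac{sD}{z}\right)^2+q_1^2-q_0q_2-\frac{q_2D}{2}\right],$$
which is positive by Lemma 4. ∎

## Appendix F: Proofs for Theorem 1 and Corollary 1

*Theorem 1.* Existence and the case $G(\kappa)=0$ have been dealt with. Let $a$ be a zero of $\Gamma$, with $b=\beta(a)$ and cutoffs $c_A,c_B$. By Lemma 3, $a>0$ and both cutoffs lie in the open interval $\mathcal C$.

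Take any sequence $a_k\to a$ in $[0,\bar a]\setminus\{a\}$. Put $b_k=\beta(a_k)$, $c_i^k=C_i(a_k,b_k)$, and
$$\xi_k=\frac{a_k-a}{a},\qquad \zeta_k=\frac{b_k-b}{b}.$$
Define $\gamma_i^k\ge0$ by
$$G(c_i^k)/G(c_i)-1=\gamma_i^k\,(c_i^k-c_i),$$
taking any growth rate at $c_i$ if $c_i^k=c_i$.

Secant slopes of the convex function $\psi$ near $c_i$ are bounded, and their limit points are subgradients. Since $G=\psi^{-2}$, we may pass to a subsequence along which each $\gamma_i^k$ converges to a growth rate $\gamma_i$.

The majority's equation and Lemma 2 give
$$\zeta_k=\gamma_B^k\left[(Z/r)\xi_k-Y\zeta_k\right]+o(|\xi_k|+|\zeta_k|).$$
Because $\gamma_B^kY\ge0$, it follows that $\zeta_k=O(|\xi_k|)$ and
$$\frac{\zeta_k}{\xi_k}\to\frac{\gamma_BZ/r}{1+\gamma_BY}.$$
Similarly,
$$\Gamma(a_k)/a=\gamma_A^k\left[X\xi_k-rZ\zeta_k\right]-\xi_k+o(|\xi_k|).$$
Hence, by Proposition 2,
$$\frac{\Gamma(a_k)}{a_k-a}\to\gamma_AX-1-\frac{\gamma_A\gamma_BZ^2}{1+\gamma_BY}=-\frac{\Delta}{1+\gamma_BY}<0.$$

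The sequence was arbitrary. So, within its domain, $\Gamma$ is positive just to the left of each zero and negative just to the right. If there were a zero greater than $a$, there would be a least one, $a'$. Then $\Gamma<0$ on $(a,a')$, although $\Gamma>0$ just to the left of $a'$. This contradiction proves uniqueness. ∎

*Corollary 1.* If $G_A(\kappa)=0$, nobody votes. Otherwise, define
$$G(c)=G_A(\min\{c,\kappa\})/G_A(\kappa),$$
and replace each $\lambda_i$ by $\lambda_iG_i(\kappa)$. This leaves (1) unchanged, because cutoffs lie in $(0,\kappa]$. The function $G^{-1/2}$ is convex and nonincreasing up to $\kappa$, and constant afterwards. So Assumption 1 holds and Theorem 1 applies. ∎

## Appendix G: Proof for Theorem 2

**Step 1: Choosing the cutoffs.** Write $\gamma_i=G_i'/G_i$, which is zero above the support. We claim that, possibly after exchanging the camps, there are $x_A>x_B>0$ such that each $G_i$ is positive and continuously differentiable near $x_i$, and
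$$\gamma_A(x_A)-\gamma_B(x_B)>\delta\,\gamma_A(x_A)\gamma_B(x_B),\qquad \delta=(x_A-x_B)/2. \tag{13}$$

If $G_A=G_B$ on $(0,\infty)$, then $\varphi$ is not nondecreasing by Lemma 1(ii). Any pair with $\varphi(x_B)>\varphi(x_A)$ satisfies (13).

Otherwise, consider the half-line of positive costs on which both distribution functions are positive. There $\ln G_A-\ln G_B$ is continuous, tends to zero at infinity, and is continuously differentiable except at the upper endpoints of the supports. If its derivative vanished at all other points, the two functions would agree on this half-line. By continuity and monotonicity, they would then agree on $(0,\infty)$.

So $\gamma_A(c)>\gamma_B(c)$ at some such point $c$, after relabeling. Taking $x_B=c$ and $x_A$ slightly larger gives (13).

In both cases $\gamma_A(x_A)>0$, so $G_A(x_A)<1$. From now on, abbreviate $\gamma_i=\gamma_i(x_i)$.

**Step 2: Estimates for large $n$.** For $\lambda\in(0,1)$, set $a=\lambda G_A(x_A)$ and $b=(1-\lambda)G_B(x_B)$. Then $r=\sqrt{b/a}$ decreases continuously from $\infty$ to $0$ as $\lambda$ increases. Fix a compact interval $I$ of values of $\lambda$ on which $r>1$, and whose endpoints give values of $r$ strictly on either side of $x_A/x_B$.

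On $I$, both $s$ and $z$ are bounded away from zero. We have
$$q_k=\frac1\pi\int_0^\pi(z+2s\cos\theta)^m\cos k\theta\,d\theta,$$
and $|z+2s\cos\theta|$ has a unique, nondegenerate maximum on $[0,\pi]$, at $\theta=0$.

Laplace's method gives $\eta:=1-q_1/q_0=\Theta(1/m)$, uniformly on $I$. Since $1-\cos2\theta=4(1-\cos\theta)-2(1-\cos\theta)^2$, it also gives $1-q_2/q_0=4\eta+O(m^{-2})$. Therefore
$$\frac{D}{q_0}=\Theta(1/m),\qquad q_1^2-q_0q_2=(1+o(1))\,\frac{q_0D}{2}. \tag{14}$$
The same estimate with exponent $N$ gives $Q_1/Q_0\to1$, where $Q_k$ is as in Appendix B. Hence, uniformly on $I$,
$$\frac{C_A}{C_B}=\frac{Q_0+rQ_1}{Q_0+Q_1/r}\to r.$$

The ratio $C_A/C_B$ does not depend on $V$. For large $n$, the intermediate value theorem gives $\lambda_n\in I$ with $C_A/C_B=x_A/x_B$. Choose $V_n$ so that $C_A=x_A$. Then $(x_A,x_B)$ are equilibrium cutoffs.

**Step 3: The sign of $\Delta$.** At this equilibrium, put $\Lambda=L\rho q_0$. By (3) and (14), $\Lambda=2\delta q_0/D\to\infty$.

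Since $\rho$ is bounded away from zero, Lemma 2 and (14) give $X=(1+o(1))\Lambda$, $Y=(1+o(1))\Lambda$, and
$$Z^2-XY=(1+o(1))\Lambda\delta+4\delta^2/\rho^2.$$
Therefore
$$\Delta=1+\gamma_BY-\gamma_AX+\gamma_A\gamma_B(Z^2-XY)=\Lambda\left[\gamma_B-\gamma_A+\delta\gamma_A\gamma_B+o(1)\right].$$
By (13), $\Delta<0$ for all large $n$.

**Step 4: A second equilibrium.** Define the continuous map $T:\mathbb R^2\to[0,\kappa]^2$ by
$$T(c_A,c_B)=(C_A,C_B)\big(\lambda_nG_A(c_A),\,(1-\lambda_n)G_B(c_B)\big).$$
Its fixed points are the equilibria. Because $T$ is bounded, $\mathrm{id}-T$ has Brouwer degree $1$ on a large ball.

By Lemma 2, the Jacobian determinant of $\mathrm{id}-T$ at $(x_A,x_B)$ is $\Delta<0$. So the degree on a small disc around that point is $-1$, and the degree on the rest of the ball is $2$. Both regions therefore contain an equilibrium. Both degrees are unchanged under small perturbations of $(\lambda,V)$. ∎

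## Appendix H: Proofs for Propositions 3 and 4

*Proposition 3.* In any Bayesian Nash equilibrium, citizen $i$ uses cutoffs $c_A^i,c_B^i\in[0,\kappa]$. His probabilities $a_i,b_i$ of voting for $A$ and $B$ are therefore at most $1/2$.

Fix citizens $i\ne j$, and let $\pi_k$ be the probability that $A$ leads by $k$ among the other $n-2$ citizens. Conditioning on the action of $j$ gives
$$c_A^i/\kappa=\pi_0+\pi_{-1}+a_j(\pi_{-2}-\pi_0)+b_j(\pi_1-\pi_{-1}),$$
$$c_B^i/\kappa=\pi_0+\pi_1+a_j(\pi_{-1}-\pi_1)+b_j(\pi_2-\pi_0).$$
Let $\xi=a_i-a_j$ and $\zeta=b_i-b_j$. Subtracting the corresponding formulas for $j$, the cross terms cancel, and
$$\xi(c_A^i-c_A^j)+\zeta(c_B^i-c_B^j)=\kappa\left[\xi^2(\pi_0-\pi_{-2})+\zeta^2(\pi_0-\pi_2)\right]\le\kappa\pi_0(\xi^2+\zeta^2). \tag{15}$$

Suppose $\xi>0$, so that $c_A^i>c_A^j$. Concavity of $G$ and $G(0)\ge0$ give $c_A^j\le c_A^i\,a_j/a_i$. Also $c_A^i\ge\kappa\pi_0(1-a_j)$ and $1-a_j>a_i$. Hence
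$$\xi(c_A^i-c_A^j)\ge\xi^2c_A^i/a_i>\kappa\pi_0\xi^2,$$
where strictness for $\pi_0=0$ follows from $c_A^i>0$.

Exchanging $i$ and $j$ covers $\xi<0$, and the same argument applies to $\zeta\ne0$. So (15) forces $\xi=\zeta=0$, and the cutoffs of $i$ and $j$ coincide. A concave $G$ satisfies Assumption 1, so Theorem 1 gives uniqueness. ∎

*Proposition 4.* Now $a=\nu\lambda_AG_A(c_A)$ and $b=\nu\lambda_BG_B(c_B)$ are expected numbers of votes. We have
$$P_k=[t^k]\,e^{a(t-1)+b(1/t-1)}.$$
The proof of Lemma 2 applies with $N=1$, $p_k=P_k$, and
$$Q_k=q_k=e^{-a-b}[t^k]e^{s(t+1/t)},\qquad w_j=e^{-a-b}\frac{(ab)^j}{j!\,(j+1)!},$$
omitting the third identity in (8). Lemma 3 and Proposition 1 hold with $\nu\lambda_i$ in place of $\lambda_i$.

Apply Lemma 4 to the voting probabilities $a/m$ and $b/m$, and let $m\to\infty$. The trinomial coefficients converge to the Poisson ones, and the correction term vanishes. Thus $q_1^2-q_0q_2\ge q_2D/2$.

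Inequality (12) then gives $h_Ah_B\Delta\ge h_A^2+L^2D^2>0$, without any use of (11). So Proposition 2 holds, and the proof of Theorem 1 is unchanged.

For Theorem 2, use
$$q_k=\frac{e^{-a-b}}{\pi}\int_0^\pi e^{2s\cos\theta}\cos k\theta\,d\theta,\qquad s=\Theta(\nu).$$
Laplace's method gives (14) with $\nu$ in place of $m$, and the rest of Appendix G is unchanged. ∎
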